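\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathbb U}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\eps}{\varepsilon}
\newcommand{\SLE}{\mathrm{SLE}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{Convergence of planar loop-erased random walk\\
to $\SLE_2$ from Donsker's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lawler, Schramm and Werner that
loop-erased random walk in an arbitrary simply connected domain
$D\subsetneq\C$ converges to radial $\SLE_2$, in the uniform metric on
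unparameterized paths. The only asymptotic fact about random walk that we
quote is Donsker's theorem. In particular, the discrete Poisson kernel is
never estimated. The argument also covers non-reversible walks on other
lattices.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation}

Critical lattice models in the plane are expected to have conformally
invariant scaling limits. For simple random walk, this follows from Donsker's
theorem and the conformal invariance of Brownian motion. Loop-erased random
walk (LERW), introduced by Lawler \cite{L80}, is a function of simple random
walk. It is not a continuous function, since a tiny perturbation decides
whether a large loop is closed. One might therefore expect its scaling limit
to require much finer information about the walk than Donsker's theorem
provides. We show that it does not.

\subsection{Earlier proofs}

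Schramm \cite{Sch} introduced $\SLE$, showed that subsequential limits of LERW
are simple paths, and proved that a conformally invariant limit must be
$\SLE_2$. Lawler, Schramm and Werner \cite[Theorem 1.1]{LSW} proved
convergence. Their argument approximates the discrete Poisson kernel,
uniformly over domains with arbitrarily rough boundary, and then couples the
Loewner driving function with Brownian motion by Skorokhod embedding. A second
part upgrades this to convergence of paths, using extremal length and the
estimates of \cite{Sch}.

This scheme was extended to finitely connected domains by Zhan \cite{Z08} and
to general planar graphs by Yadin and Yehudayoff \cite{YY}. Lawler and Viklund
\cite{LV} replaced the Poisson kernel by the probability that LERW visits a
given vertex. A now standard variant, described for instance in
\cite[Section 2]{CW}, takes tightness from the theory of Kemppainen and Smirnov
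\cite{KS} and Karrila \cite{Kar}, and then passes the martingale to the limit.
All these proofs need the asymptotics of a lattice quantity attached to the
tip of the path, in a domain slit by that path.

There are also approaches that avoid driving functions and give convergence in
the Hausdorff metric. Kozma \cite{Koz} compares walks on different meshes.
Recently, Cai \cite{Cai} characterized the chordal limit in bounded Jordan
domains through the Brownian loop soup and a multipath version of LERW.

\subsection{LERW defined}

Fix a simply connected domain $D\subsetneq\C$ containing $0$, and write
$D^c=\C\setminus D$. Every component of $D^c$ is unbounded. Let $S$ be simple
random walk on $\delta\Z^2$, which crosses each edge at constant speed in time
$\delta^2/2$. Multiples of $\delta^2/2$ will be called \emph{step times}. We
write $\P^x$ for the law of the walk from $x$, and $\P=\P^0$. For a closed set
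$K$, let $\tau_K$ be the first time at which $S(t)\in K$, and put
$\tau=\tau_{D^c}$.

Follow $S$ until time $\tau$, erasing each loop as soon as it is closed. What
remains is the LERW. Its last step ends on $\partial D$ and may be only part
of an edge. We list it backwards, as
\[
\gamma^\delta=(\gamma_0,\gamma_1,\dots,\gamma_\ell),\qquad
\gamma_0\in\partial D,\quad \gamma_\ell=S(0),
\]
and also regard $\gamma^\delta$ as a continuous path.

\subsection{The main result}

The distance $\rho$ between two unparameterized paths is the infimum, over all
their parameterizations by $[0,1]$, of the uniform distance. Let $\U$ be the
unit disk, and let $\eta$ be the radial $\SLE_2$ path from a uniform point of
$\partial\U$ to $0$ (see Section~\ref{s.loewner}).

\begin{theorem}[Convergence to $\SLE_2$]\label{t.main}
Let $D\subsetneq\C$ be any simply connected domain containing $0$, and let
$\varphi:\U\to D$ be a conformal bijection with $\varphi(0)=0$. Almost surely,
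$\varphi(\eta(t))$ tends to a point of $\partial D$ as $t\downarrow0$. As
$\delta\to0$, the path $\gamma^\delta$ converges in law to $\varphi\circ\eta$
with respect to $\rho$.
\end{theorem}

This is \cite[Theorem 1.1]{LSW} in full: $D$ may be unbounded, and nothing is
assumed about its boundary. The existence and simplicity of the $\SLE_2$ path,
first proved in \cite{RS}, come out of the proof. The separate theorem of
\cite{LSW} on the spanning tree Peano curve is not treated here.

\subsection{Comments on the proof}

There are three steps.

First, we parameterize LERW by the time of the walk, letting it stand still
while the walk makes an erased loop. It then inherits the modulus of continuity
of the walk, so tightness is immediate. One application of a Beurling estimate
shows that every subsequential limit is a simple path. Hence it has a
continuous driving function $W$.

Second, consider the expected time that a walk from $v$ spends near $0$ before
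it is killed on $D^c\cup\gamma^\delta[0,j]$. As $j$ grows, this decreases. If
the decrease for $v=0$ is used as a clock, then the decrease for any other $v$
is \emph{exactly} the time integral of the discrete Poisson kernel at the tip.
That kernel is a supermartingale, so the expectation of its integral is concave
in time. Occupation times converge by Donsker's theorem, and concavity survives
pointwise limits. We can thus differentiate after taking the limit, and never
need to know whether the kernel itself converges.

Third, the outcome is that $e^tW_t$ is a martingale. Since $|W_t|=1$, this
determines the dynamics of $W$.

Several ingredients are borrowed. The Poisson kernel as a likelihood ratio is
from \cite[Remark 3.6]{LSW}. A Green's function version of the one-step identity
\eqref{e.step} appears in the proof of \cite[Proposition 3.4]{LSW}. It is a
discrete form of Hadamard's variational formula, whose continuum version is used
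with $\SLE$ in \cite{IK,CW}. Lemma~\ref{l.law} is Lawler's product formula
\cite{L91}. The mechanism behind Proposition~\ref{p.simple}, that a near return
would have erased the loop, is Schramm's \cite{Sch}. The parameterization by the
time of the walk has a continuum counterpart in \cite{Z11,BS}. Reading off the
driving function from an expansion at the target point follows Smirnov
\cite{Smi}. All the statements about random walk and LERW that we take from
these sources are proved below. What appears to be new is the passage to the
limit in integrated form, together with the use of the walk's own time to get
tightness and simplicity.

\section{Preliminaries}

We use textbook facts on weak convergence, martingales and Brownian motion,
including Donsker's theorem and L\'evy's characterization. From complex analysis
we use the Schwarz lemma, Koebe's $1/4$ theorem, and the form of Loewner's
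theorem stated next.

\subsection{Loewner's equation}\label{s.loewner}

Let $\gamma$ be a simple path from a point of $\partial D$ to $0$ that otherwise
lies in $D$. Put $D_t=D\setminus\gamma[0,t]$, and let $g_t:D_t\to\U$ be the
conformal bijection with $g_t(0)=0$ and $g_t'(0)>0$. Loewner's theorem says that
$\gamma$ can be parameterized by $[0,\infty]$ so that $g_t'(0)=e^tg_0'(0)$, and
that there is then a continuous \emph{driving function}
$W:[0,\infty)\to\partial\U$ such that, for $t>0$ and $z\in D_t$,
\begin{equation}\label{e.loewner}
\partial_tg_t(z)=g_t(z)\,\frac{W_t+g_t(z)}{W_t-g_t(z)},\qquad
\gamma(t)=\lim_{r\uparrow1}g_t^{-1}(rW_t).
\end{equation}
For $D=\U$, see \cite[Chapter 4]{L05}. The general case reduces to this one,
because $g_0\circ\gamma$ has an endpoint on $\partial\U$
\cite[Proposition 2.14]{Pom}.

The radial $\SLE_2$ path $\eta$ is defined by \eqref{e.loewner} with $D=\U$ and
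$W_t=W_0\exp(i\sqrt2\,Z_t)$. Here $W_0$ is uniform on $\partial\U$ and $Z$ is an
independent standard real Brownian motion. The law of $\eta$ is rotation
invariant, so we may take $\varphi=g_0^{-1}$ in Theorem~\ref{t.main}.

For a path $\gamma$ as above, the Poisson kernel at the tip is
\begin{equation}\label{e.lambda}
\lambda_t(z):=\Re\frac{W_t+g_t(z)}{W_t-g_t(z)}
=1+2\Re\sum_{n\ge1}\bigl(\overline{W_t}\,g_t(z)\bigr)^n.
\end{equation}
It is harmonic in $z$, and $\lambda_t(0)=1$. By \eqref{e.loewner},
\begin{equation}\label{e.L}
L_t(z):=\int_0^t\lambda_s(z)\,ds=\log\Bigl|\frac{g_t(z)}{g_0(z)}\Bigr|,
\qquad L_t(0)=t.
\end{equation}
Given $T>0$, let $\Delta$ be the open disk about $0$ of radius
$e^{-T}/(8g_0'(0))$. It does not depend on $\gamma$. For $t\le T$, Koebe's
theorem gives $2\Delta\subset D_t$, and then the Schwarz lemma gives
$|g_t|\le1/2$ on $\Delta$. Hence
\begin{equation}\label{e.bound}
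0<\lambda_t(z)\le3,\qquad z\in\Delta,\ t\le T.
\end{equation}

\subsection{Occupation times}\label{s.occ}

Fix a continuous, rotationally symmetric function $f\ge0$ with compact support
in $\Delta$ and integral $\pi$. For a closed set $K$, define
\[
u^\delta_K(x):=\E^x\int_0^{\tau_K}f(S(t))\,dt.
\]
Define $u_K(z)$ in the same way, with a standard planar Brownian motion $B$
started at $z$ in place of $S$.

Brownian motion from $z$, killed on leaving $D_t$, has expected occupation
density $G_t(z,\cdot)/\pi$, where
\[
G_t(z,y)=\log\biggl|\frac{1-\overline{g_t(y)}\,g_t(z)}{g_t(z)-g_t(y)}\biggr|.
\]
The function $y\mapsto G_0(z,y)-G_t(z,y)$ is harmonic in $D_t$, since the
singularities cancel, and its value at $y=0$ is $L_t(z)$. The mean value
property therefore gives
\begin{equation}\label{e.had}
u_{D^c}(z)-u_{D_t^c}(z)=L_t(z),\qquad z\in\Delta,\ t\le T.
\end{equation}

We need two routine consequences of Donsker's theorem. Their proofs are given in
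Section~\ref{s.rw}.

\begin{lemma}[Weak Beurling estimate]\label{l.hit}
For every $\eps>0$ there is a $\theta\in(0,1)$ with the following property. Let
$r>0$, and let $K$ be a closed set whose components all have diameter at least
$r$. If $x\in\delta\Z^2$ and $\max\{\delta,\dist(x,K)\}\le\theta r$, then
\[
\P^x\bigl[\tau_K\le r^2\text{ and }\diam S[0,\tau_K]\le r\bigr]\ge1-\eps.
\]
\end{lemma}

Taking $K=D^c$ and $r$ large shows that $\tau$ is finite, and that its law is
tight for $\delta\le1$.

\begin{lemma}[Convergence of occupation times]\label{l.occ}
Let $K_\delta$ and $K$ be nonempty closed sets with only unbounded components,
whose Hausdorff distance tends to $0$ as $\delta\to0$. If $x_\delta\in\delta\Z^2$
tends to $z$, then $u^\delta_{K_\delta}(x_\delta)\to u_K(z)<\infty$.
\end{lemma}

\section{The scaling limit of LERW}

\subsection{Background on loop-erasure}

Call $\omega=(\omega_0,\dots,\omega_j)$, $j\ge1$, a \emph{slit} if
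$\omega_1,\dots,\omega_j$ are distinct vertices, consecutive ones are joined by
edges contained in $D$, and $\omega_0$ is the first point of $\partial D$ on one
of the edges leaving $\omega_1$. We identify $\omega$ with the corresponding arc.
A walk started at a vertex cannot reach this arc without first reaching $D^c$ or
one of $\omega_1,\dots,\omega_j$. For a vertex $x\in D$, put
\[
p^x(\omega):=\P^x[\gamma^\delta\text{ begins with }\omega],\qquad
H_\omega(x):=\P^x\bigl[S(\tau_{D^c\cup\omega})=\omega_j\bigr].
\]

\begin{lemma}[Law of an initial segment]\label{l.law}
We have $p^x(\omega)=w(\omega)H_\omega(x)$, where $w(\omega)$ does not depend
on $x$.
\end{lemma}

\begin{proof}
For $K\supset D^c$, let $N_K(x,y)$ be the expected number of visits to $y$ before
$\tau_K$ by the walk from $x$. For distinct vertices outside $K$, set
\[
F_K(x_1,\dots,x_n):=\prod_{i=1}^nN_{K\cup\{x_1,\dots,x_{i-1}\}}(x_i,x_i).
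\]
Splitting the walk at its first visit to $x$ gives
\[
N_K(x,x)\,N_{K\cup\{x\}}(y,y)=N_K(x,x)N_K(y,y)-N_K(y,x)N_K(x,y).
\]
The right side is symmetric in $x$ and $y$, so $F_K$ is a symmetric function.

Let $K$ be $D^c$ or $D^c\cup\omega$, and let $(x_1,\dots,x_n,y)$ be a
self-avoiding grid path that meets $K$ only at its endpoint $y$. Split the walk
from $x_1$, stopped on $K$, at its last visits to $x_1,\dots,x_n$. This shows
that its loop-erasure is the given path with probability
$4^{-n}F_K(x_1,\dots,x_n)$.

Put $w(\omega)=4^{-j}F_{D^c}(\omega_1,\dots,\omega_j)$. If
$(\omega_0,\dots,\omega_n)$ is a slit extending $\omega$ with $\omega_n=x$, then
by symmetry
\[
\P^x\bigl[\gamma^\delta=(\omega_0,\dots,\omega_n)\bigr]
=w(\omega)\cdot4^{-(n-j)}F_{D^c\cup\omega}(\omega_n,\dots,\omega_{j+1}).
\]
The second factor is the probability that the walk from $x$, stopped on
$D^c\cup\omega$, has loop-erasure $(\omega_n,\dots,\omega_j)$. (It equals $1$ if
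$n=j$.) Summing over all extensions gives the lemma.
\end{proof}

From now on the walk that generates $\gamma^\delta$ starts at $0$. For
$1\le j\le\ell$, write $H_j$ for $H_{\gamma^\delta[0,j]}$. For a vertex $v\in D$,
define
\[
M_j:=H_j(v)/H_j(0),
\]
and put $M_j=M_\ell$ for $j>\ell$. By Lemma~\ref{l.law}, $H_j(0)>0$ almost
surely. Let $\mathcal F_j$ be the $\sigma$-field generated by
$\gamma^\delta[0,j\wedge\ell]$.

\begin{lemma}[Supermartingale]\label{l.super}
The sequence $(M_j)_{j\ge1}$ is a nonnegative supermartingale for
$(\mathcal F_j)$, and $\E M_1\le1$.
\end{lemma}

\begin{proof}
On the event $\gamma^\delta[0,j]=\omega$, Lemma~\ref{l.law} gives
$M_j=p^v(\omega)/p^0(\omega)$. If $\omega_j\ne0$, then on this event
\[
\E[M_{j+1}\mid\mathcal F_j]
=\sum_{y:\,p^0(\omega y)>0}\frac{p^0(\omega y)}{p^0(\omega)}\,
\frac{p^v(\omega y)}{p^0(\omega y)}\le\frac{p^v(\omega)}{p^0(\omega)},
\]
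where $\omega y$ is $\omega$ followed by $y$. If $\omega_j=0$, then $M_{j+1}=M_j$.
In the same way, $\E M_1\le\sum p^v(\omega_0,\omega_1)=1$, the sum being over all
slits with one step.
\end{proof}

\subsection{Subsequential limits}

Let $\beta^\delta:[0,\infty]\to\overline D$ be the path that starts at $0$, moves
with $S$ during those steps before $\tau$ that are never erased, and stands still
at all other times. It is a parameterization of the LERW. A maximal run of erased
steps begins and ends at the same vertex, so $\beta^\delta(t)=S(t)$ whenever $t$
belongs to a retained step.

For $t\le\tau$, let $t^+\le\tau$ be the first time at or after $t$ that belongs
to a retained step (regarded as a closed time interval). Then
\begin{equation}\label{e.plus}
\beta^\delta(t)=S(t^+),\qquad \beta^\delta[t,\infty]\subset S[t^+,\tau].
\end{equation}

\begin{lemma}[Tightness]\label{l.tight}
The laws of $\beta^\delta$, $\delta\le1$, are tight in the space $C[0,\infty]$
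with the uniform norm.
\end{lemma}

\begin{proof}
If $s<t$ and $\beta^\delta(s)\ne\beta^\delta(t)$, then these two points are the
positions of $S$ at the first and last times in $[s,t]$ that belong to retained
steps. Thus
\[
|\beta^\delta(t)-\beta^\delta(s)|\le\diam S[s,t]\qquad\text{for all }s<t<\infty.
\]
Moreover $\beta^\delta$ is constant after the time $\tau$, whose law is tight.
The lemma follows from Donsker's theorem and the Arzel\`a--Ascoli theorem.
\end{proof}

Let $\beta$ be a limit in law of $\beta^\delta$ along a sequence $\delta\to0$. It
is a continuous path in $\overline D$, with $\beta(0)=0$ and
$\beta(\infty)\in\partial D$.

\begin{proposition}[Limits are simple]\label{p.simple}
Almost surely, for all $s<t$:
\begin{enumerate}
\item[(a)] if $\beta(t)\in\partial D$, then $\beta$ is constant on $[t,\infty]$;
\item[(b)] if $\beta(s)=\beta(t)$, then $\beta$ is constant on $[s,t]$.
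\end{enumerate}
\end{proposition}

\begin{proof}
Fix $0<p<q$ and $r,\eps>0$, and take $\theta$ from Lemma~\ref{l.hit}. Let
$\mathcal O$ be the set of paths $b\in C[0,\infty]$ for which there is a $t>q$
such that $b[0,p]$, $b[p,q]$ and $b[t,\infty]$ all have diameter greater than
$r$, and
\[
\dist\bigl(b(t),\,b[0,p]\cup D^c\bigr)<\theta r/2.
\]
This set is open. We claim that $\P[\beta^\delta\in\mathcal O]\le\eps$ for small
$\delta$.

Take $\delta<\theta r/2$, and round $p$ up and $q$ down to step times $p'<q'$.
Let $\alpha$ be the initial arc of the loop-erasure of $S[0,q']$ formed by the
steps made before time $p'$. Put $K=\alpha\cup D^c$, and let $\sigma$ be the
first step time at or after $q'$ at which $S$ is within $\theta r$ of $K$. The
set $K$ is determined by $S[0,q']$, so $\sigma$ is a stopping time.

Suppose that $\beta^\delta\in\mathcal O$, with $t$ as in the definition. Then
$t<\tau$. A visit of $S$ to $\alpha$ during $[q',\tau]$ would leave no step made
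in $[p',q']$ unerased. This is impossible, because
$\diam\beta^\delta[p',q']>r-2\delta>0$. So $S[q',\tau]$ avoids $\alpha$. It
follows that $\alpha$ is never erased, and $\alpha=\beta^\delta[0,p']$. In
particular, all components of $K$ have diameter greater than $r$.

By \eqref{e.plus}, $S(t^+)$ is within $\theta r/2$ of $K$, so $\sigma\le t^+$.
After time $\sigma$, the walk first meets $K$ at time $\tau$. Before that it
covers $\beta^\delta[t,\infty]$, which has diameter greater than $r$. By the
Markov property at $\sigma$ and Lemma~\ref{l.hit}, all this has probability at
most $\eps$. The claim is proved.

Since $\mathcal O$ is open, $\P[\beta\in\mathcal O]\le\eps$ as well. Let
$\eps\to0$, and take a union over rational $p,q,r$. Almost surely, the following
holds:
\begin{quote}
$(*)$\quad If $p<q<t$, with $p,q$ rational, and $\beta$ is nonconstant on each of
$[0,p]$, $[p,q]$ and $[t,\infty]$, then $\beta(t)\notin\beta[0,p]\cup D^c$.
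\end{quote}

If $\beta(t)\in\partial D$, then $\beta$ is nonconstant on $[0,t]$. By continuity
there are rationals $p<q<t$ with $\beta$ nonconstant on $[0,p]$ and on $[p,q]$.
So $(*)$ gives (a).

Now suppose that $\beta(s)=\beta(t)$ and $\beta$ is nonconstant on $[s,t]$. By
(a), this point lies in $D$, so $\beta$ is nonconstant on $[t,\infty]$. Choose
rationals $p<q$ in $(s,t)$ with $\beta$ nonconstant on $[s,p]$ and on $[p,q]$.
Then $\beta(t)\in\beta[0,p]$ contradicts $(*)$. This proves (b).
\end{proof}

Reverse $\beta$ and collapse its intervals of constancy. The result is a simple
path $\gamma$ from $\partial D$ to $0$ that otherwise lies in $D$. We
parameterize it as in Section~\ref{s.loewner}, and use the notation $D_t$, $g_t$,
$W_t$, $\lambda_t$, $L_t$ from there. By Skorokhod's representation theorem, we
may assume that $\beta^\delta\to\beta$ uniformly, almost surely, along our
sequence. In particular $\rho(\gamma^\delta,\gamma)\to0$.

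\subsection{The main argument}

Fix $T>0$, and let $\Delta$ and $f$ be as in Sections~\ref{s.loewner}
and~\ref{s.occ}. Given $z\in\Delta$, let $v$ be a vertex nearest to $z$, and let
$M_j$ be the corresponding supermartingale. For $0\le j\le\ell$, put
\[
A_j:=D^c\cup\gamma^\delta[0,j],\qquad u_j:=u^\delta_{A_j},\qquad
t_j:=u_0(0)-u_j(0).
\]
Then $0=t_0\le t_1\le\dots\le t_\ell=u_0(0)$, and $u_0(0)$ is deterministic. For
$0<t\le u_0(0)$, define
\[
j(t):=\min\{j:t_j\ge t\},\qquad L^\delta_t(z):=\int_0^tM_{j(s)}\,ds.
\]
Each $j(t)$ is a stopping time, and $L^\delta_t(z)$ is
$\mathcal F_{j(t)}$-measurable.

\begin{lemma}[The integrated kernel converges]\label{l.key}
For $z\in\Delta$ and $0<t<T$, the variables $L^\delta_t(z)$ are defined and
uniformly bounded for small $\delta$, and $L^\delta_t(z)\to L_t(z)$ almost surely.
\end{lemma}

\begin{proof}
A walk from a vertex $x$ hits $A_j$ strictly before $A_{j-1}$ exactly when it
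first hits $A_j$ at $\gamma_j$. By the strong Markov property,
\begin{equation}\label{e.step}
u_{j-1}(x)-u_j(x)=H_j(x)\,u_{j-1}(\gamma_j).
\end{equation}
Comparing the cases $x=v$ and $x=0$ gives $u_{j-1}(v)-u_j(v)=M_j\,(t_j-t_{j-1})$.
Since $j(s)=j$ for $s\in(t_{j-1},t_j]$, summation yields the exact identity
\begin{equation}\label{e.exact}
L^\delta_{t_j}(z)=u_0(v)-u_j(v).
\end{equation}
In particular $0\le L^\delta_t(z)\le u_0(v)$, which is bounded as $\delta\to0$ by
Lemma~\ref{l.occ}.

Fix a sample for which $\beta^\delta\to\beta$. Given $s\in(0,T]$, choose $a$ with
$\beta[a,\infty]=\gamma[0,s]$. Let $k(s)$ be the least $k$ such that
$\gamma^\delta[0,k]$ contains $\beta^\delta[a,\infty]$. The Hausdorff distance
between $A_{k(s)}$ and $D_s^c$ tends to $0$, and both sets have only unbounded
components. So Lemma~\ref{l.occ}, together with \eqref{e.had} and \eqref{e.exact},
gives
\[
t_{k(s)}\to L_s(0)=s,\qquad L^\delta_{t_{k(s)}}(z)\to L_s(z).
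\]
Taking $s=T$ shows that $u_0(0)>t$ for small $\delta$. If $0<s<t<s'\le T$, then
$t_{k(s)}<t<t_{k(s')}$ for small $\delta$. As $L^\delta$ is nondecreasing in time,
all limit points of $L^\delta_t(z)$ lie between $L_s(z)$ and $L_{s'}(z)$. Now let
$s$ and $s'$ tend to $t$.
\end{proof}

\begin{proposition}[The limiting martingale]\label{p.mart}
The process $e^tW_t$ is a martingale in the filtration generated by $W$, and $W_0$
is uniform on $\partial\U$.
\end{proposition}

\begin{proof}
Fix $0<s<t<T$, and let
\[
\xi=\Phi\bigl(L_{s_1}(z_1),\dots,L_{s_n}(z_n)\bigr),
\]
where $\Phi\ge0$ is bounded and continuous, $0<s_i\le s$ and $z_i\in\Delta$.
Define $\xi^\delta$ in the same way from $L^\delta$. It is
$\mathcal F_{j(s)}$-measurable.

Let $z\in\Delta$. By Lemma~\ref{l.super} and optional stopping,
$a\mapsto\E[\xi^\delta M_{j(a)}]$ is nonincreasing on $[s,t]$. Hence
$a\mapsto\E[\xi^\delta L^\delta_a(z)]$ is concave on $[s,t]$. By Lemma~\ref{l.key}
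and bounded convergence, so is $a\mapsto\E[\xi L_a(z)]$. By \eqref{e.L} and
\eqref{e.bound}, this last function has the continuous derivative
$\E[\xi\lambda_a(z)]$. Therefore
\[
h(z):=\E\bigl[\xi\,(\lambda_t(z)-\lambda_s(z))\bigr]\le0,\qquad z\in\Delta.
\]
But $h$ is harmonic and $h(0)=0$, so $h$ vanishes identically, by the maximum
principle. By \eqref{e.lambda},
\begin{equation}\label{e.exp}
\lambda_a(z)=1+2g_0'(0)\,\Re\bigl(e^a\,\overline{W_a}\,z\bigr)+O(|z|^2),
\end{equation}
with a deterministic bound on the error for $a\le T$. The linear term of $h$ at
$0$ thus gives
\[
\E\bigl[\xi\,(e^tW_t-e^sW_s)\bigr]=0.
\]
By \eqref{e.L} and \eqref{e.exp}, $W$ on $[0,s]$ is recovered from the variables
$L_a(z)$, $a\le s$, $z\in\Delta$, by differentiating in $a$ and $z$. A monotone
class argument now gives the martingale property for $0<s<t<T$. The case $s=0$
follows by continuity, and $T$ is arbitrary.

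Optional stopping also gives $\E M_{j(a)}\le1$. So $\E L^\delta_t(z)\le t$, and
hence $\E L_t(z)\le t$. Dividing by $t$ and letting $t\downarrow0$, we get
$\E\lambda_0(z)\le1$ on $\Delta$, with equality at $z=0$. By the maximum principle
again, $\E\lambda_0\equiv1$ on $\Delta$. Since $g_0$ is deterministic,
\eqref{e.lambda} shows that $\E[W_0^n]=0$ for all $n\ge1$. Thus $W_0$ is uniform.
\end{proof}

\subsection{Identifying the driving function}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Let $X_t=e^tW_t$. Write $W_t=W_0\,e^{iY_t}$, where $Y$ is real and continuous and
$Y_0=0$. The process $t+iY_t$ is a continuous logarithm of the nonvanishing
continuous martingale $X_t/X_0$, so $Y$ is a semimartingale. It\^o's formula gives
\[
\frac{dX_t}{X_t}=i\,dY_t+\Bigl(dt-\frac12\,d\langle Y\rangle_t\Bigr).
\]
The left side is the differential of a local martingale. Taking imaginary parts
shows that $Y$ is a local martingale. Taking real parts shows that
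$t-\frac12\langle Y\rangle_t$ is a continuous local martingale of finite
variation, hence zero. By L\'evy's characterization, $Y/\sqrt2$ is a standard
Brownian motion in the filtration of $W$. In particular it is independent of
$W_0$, which is uniform.

Thus $W$ is the driving function of radial $\SLE_2$. The maps $g_t\circ\varphi$
solve Loewner's equation in $\U$ with this driving function. By \eqref{e.loewner},
$\gamma(t)=\varphi(\eta(t))$ for $t>0$, where $\eta$ is the corresponding $\SLE_2$
path. Since $\gamma$ is continuous at $0$, the path $\varphi\circ\eta$ has the
endpoint $\gamma(0)\in\partial D$.

By Lemma~\ref{l.tight}, every sequence $\delta\to0$ has a subsequence to which the
above applies. Along it, $\gamma^\delta$ converges in law to $\varphi\circ\eta$
with respect to $\rho$. The theorem follows.
\end{proof}

\section{Two random walk estimates}\label{s.rw}

It remains to prove the lemmas stated in Section~\ref{s.occ}.

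\begin{proof}[Proof of Lemma~\ref{l.hit}]
By translation and scaling, take $x=0$ and $r=1$, so that $\delta\le\theta$. By
Donsker's theorem, there is an $a\in(0,1/2)$ such that, for all small $\delta$, the
walk reaches the circle $|y|=a$ before time $1$ with probability at least
$1-\eps/2$. It suffices to show that, for small $\theta$, it hits $K$ before this
circle with probability at least $1-\eps/2$.

Some component of $K$ meets $\{|y|\le\theta\}$ and is not contained in
$\{|y|\le a\}$. So $K$ meets every closed curve in $\{\theta<|y|<a\}$ that
surrounds $0$. Brownian motion has a positive chance of closely following a given
path that goes around an annulus and then crosses itself. Hence Donsker's theorem
provides constants $c>0$ and $C\ge1$ such that the following holds for
$s\ge C\delta$. From any vertex with modulus in $[2s,3s]$, with probability at
least $c$, the walk traces a closed curve surrounding $0$ before it leaves
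$\{s<|y|<4s\}$.

Apply this successively with $s=C\theta\,4^k$, $k=0,\dots,n-1$, where $n$ is the
largest integer with $C\theta\,4^n\le a$. The walk reaches $|y|=a$ without hitting
$K$ with probability at most $(1-c)^n$. Since $n\to\infty$ as $\theta\to0$, this
proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.occ}]
Couple the walks from $x_\delta$ with Brownian motion from $z$ so that $S\to B$
locally uniformly, almost surely. Let $\zeta_\delta$ be the hitting time of
$K_\delta$ by $S$, and $\zeta$ the hitting time of $K$ by $B$. For $t<\zeta$, the
set $B[0,t]$ is at positive distance from $K$. Hence
$\liminf\zeta_\delta\ge\zeta$. By Lemma~\ref{l.hit} the $\zeta_\delta$ are tight,
so $\zeta<\infty$ almost surely.

Given $\eps>0$, take $\theta$ from Lemma~\ref{l.hit} and $r=\sqrt\eps$. Let
$\sigma_\delta$ be the first step time at which $S$ is within $\theta r$ of
$K_\delta$. Almost surely, $\sigma_\delta\le\zeta$ for small $\delta$. By
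Lemma~\ref{l.hit}, the probability that $\zeta_\delta>\sigma_\delta+\eps$ is at
most $\eps$. Thus $\zeta_\delta\to\zeta$ in probability, and so
\[
I_\delta:=\int_0^{\zeta_\delta}f(S(t))\,dt\ \longrightarrow\
\int_0^\zeta f(B(t))\,dt\qquad\text{in probability}.
\]

Finally, apply Lemma~\ref{l.hit} with $\eps=1/2$ and $r$ large. For small $\delta$,
the walk from any vertex within distance $1$ of the support of $f$ hits $K_\delta$
by time $r^2$ with probability at least $1/2$. Each time it fails to do so, wait
for its next visit to such a vertex and try again. This shows that $I_\delta$
exceeds $k(r^2+1)\|f\|_\infty$ with probability at most $2^{-k}$. So the $I_\delta$
are uniformly integrable, and their expectations converge.
\end{proof}

\section{Other lattices and stopping rules}

The proof did not use the reversibility of the walk or the symmetries of $\Z^2$.
It therefore also gives \cite[Theorem 6.1]{LSW}. Consider a planar graph with
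straight edges whose vertex set is a lattice $\Lambda\subset\C$, and which is
invariant under translation by $\Lambda$. Consider a walk with i.i.d.\ steps, each
of which is null or follows an edge, with mean zero and identity covariance.

\begin{theorem}[Other lattices]
Theorem~\ref{t.main} holds for this walk on $\delta\Lambda$.
\end{theorem}

\begin{proof}
Let each step take time $\delta^2$, so that Donsker's theorem applies, and count
null steps as erased loops. In Lemma~\ref{l.law}, replace the powers of $1/4$ by
products of transition probabilities. Steps now have length $O(\delta)$, which
changes only constants. By planarity, the walk still first meets a grid path at a
vertex, as was used in Lemma~\ref{l.law}, Proposition~\ref{p.simple} and
\eqref{e.step}. Nothing else changes.
\end{proof}

The way the walk is stopped is also immaterial. In the definitions of the discrete
objects, $D^c$ may be replaced by any closed set $K^\delta\supset D^c$ with only
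unbounded components whose Hausdorff distance from $D^c$ tends to $0$.
Lemmas~\ref{l.hit} and~\ref{l.occ} already allow such sets, and the proof is the
same. This includes the rule used in the proof in \cite{LSW}, where the walk stops
on reaching a closed face of the grid that meets $\partial D$.

\end{document}
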